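# Strategic Uncertainty Favors Minimal or Grand Coalitions in Legislative Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proposer who does not know which offers her colleagues will accept can insure against rejection by paying more of them than she needs. Agranov, Ali, Bernheim, and Palfrey (2025) show that, with three players and diffuse beliefs, she declines this insurance. We solve her problem under independent uniform acceptance thresholds for every committee size, quota, and range of thresholds. She pays her partners equally, and as uncertainty grows she jumps from a minimal winning coalition directly to the grand coalition. The only exception arises when she needs exactly two votes from ten or more colleagues, and we solve that case too. We also determine exactly when one offer is optimal regardless of how thresholds are correlated.

## 1. Introduction

A legislator who knows the price of every vote buys only the votes she needs. One who does not know these prices faces a tradeoff. Concentrating her concessions makes each partner more likely to agree, while spreading them lets the proposal survive some defections. Our objective is to determine how she resolves this tradeoff when her beliefs are diffuse.

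Agranov, Ali, Bernheim, and Palfrey (2025), henceforth AABP, answer the question for three players. Their proposer needs one of two votes. Each responder's acceptance threshold is uniform on $[0,\bar\tau]$, where $\bar\tau\ge 1/2$. Their Proposition 1 says that, under a mild restriction on correlation, optimal offers near such beliefs approach an equal division of the surplus within a minimal winning coalition (MWC). They point out that the argument is specific to three players.

An example from a footnote of their paper shows what can change. Suppose Ana needs two of four votes, receives nothing if her proposal fails, and regards the thresholds as independent and uniform on $[0,1]$. Her best MWC offer yields $0.0370$, and AABP observe that offering $0.22$ to three colleagues yields $0.0420$. She does better still by offering $0.16$ to all four, which yields $0.0442$. If thresholds are instead uniform on $[0,1/2]$, the ranking reverses: the best offers to two, three, and four colleagues yield $0.148$, $0.141$, and $0.139$. One might expect three partners to be optimal for some intermediate $\bar\tau$. They never are.

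Our main result shows that this pattern is general and identifies its only exception. Suppose the proposer needs $q$ of $n$ votes, with $2\le q<n$, and thresholds are independent. If $q\ge3$ or $n\le 9$, a single cutoff separates problems in which she pays everyone from problems in which she pays exactly $q$ responders. If $q=2$ and $n\ge10$, the optimal number of partners instead passes through $n,n-1,\dots,9$ and then drops to $2$.

We then ask whether independence can be dropped, as it can with three players. If she needs one vote, or if her surplus would buy the quota twice over at the highest possible price, an MWC offer is optimal under every correlation structure. In all other problems, correlation can make a coalition of any winning size uniquely optimal. Finally, these conclusions carry over to nearby beliefs in the sense considered by AABP.

Section 2 discusses earlier work. Section 3 states the model and results, and Section 4 concludes. The appendices contain the proofs.

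## 2. Related Literature

The model is that of AABP, with more players and a general quota. Besides the example above, their footnote notes that the best offer *among MWC offers* is egalitarian under independence and a zero continuation payoff. It does not identify the optimal offer.

Minimal coalitions are central to Riker (1962) and Baron and Ferejohn (1989), and Riker already suggested that imperfect information enlarges them. Tsai and Yang (2010) and Piazolo and Vanberg (2024) study three-player bargaining with private information. Groseclose and Snyder (1996) obtain supermajorities from competition between vote buyers. Louis-Sidois and Musolff (2024) obtain them from voters' concern with being pivotal, and find that the number of bribes rises with the dispersion of preferences. Our proposer has no rival, and her responders follow threshold rules. Babaioff, Feldman, Nisan, and Winter (2012) ask a similar question about jumps in the number of agents a principal hires under moral hazard.

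The closest mathematical work is Hoeffding (1956), who finds the extreme tail probabilities of a sum of independent Bernoulli variables with a given mean. Our Lemma 1 is essentially his result, and we prove it by his method of pairwise transfers. His theorem also implies that spreading payments over everyone is best when at most $q-1$ acceptances are expected. Anderson and Samuels (1967) give related comparisons of binomial tails. These results hold total spending fixed, and for fixed spending intermediate coalitions can be optimal. Our main contribution is to show that they disappear, apart from one family, once the proposer also chooses how much to spend.

## 3. Theoretical Principles

### 3.1 The proposer's problem

A proposer divides one dollar with $n$ responders and needs the support of $q\in\{1,\dots,n\}$ of them. An offer is a vector $x\in\mathbb R^n_+$ with $|x|\equiv\sum_i x_i\le1$. Responder $i$ accepts if $x_i\ge\tau_i$. The proposer keeps $1-|x|$ if the offer passes and receives $d\in[0,1)$ otherwise. If her belief about $(\tau_1,\dots,\tau_n)$ is $G$, and $\Lambda(x,G)$ is the probability of at least $q$ acceptances, her expected payoff is
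$$\pi(x,G,d)=d+(1-d-|x|)\,\Lambda(x,G).$$

A belief is *diffuse* if each $\tau_i$ is uniform on $[0,\bar\tau]$. We allow any $\bar\tau>0$. The key parameter is
$$b\equiv\frac{1-d}{\bar\tau},$$
the number of sure votes that her surplus could buy. AABP consider $n=2$, $q=1$, and $\bar\tau\ge1/2$, which implies $b\le2$.

A *partner* is a responder with a positive share, and the *size* of an offer is its number of partners. An *egalitarian MWC offer* gives $\min\{(1-d)/(q+1),\bar\tau\}$ to each of $q$ responders and nothing to the rest. Unless the cap $\bar\tau$ binds, it divides the surplus $1-d$ equally among the proposer and her partners.

### 3.2 Independent thresholds

Among diffuse beliefs, the independent one uniquely maximizes joint entropy. For $m\ge q$, let
$$F_m(\lambda)\equiv\Pr\{\mathrm{Bin}(m,\lambda/m)\ge q\},\qquad R_m(\lambda)\equiv F_m(\lambda)/F_m'(\lambda).$$

**Proposition 1.** *Suppose the belief is independent and diffuse, and $2\le q<n$. Every optimal offer pays its partners equally. An optimal offer of size $q$ is an egalitarian MWC offer. An optimal offer of size $m>q$ pays each partner $\bar\tau\lambda/m$, where $\lambda$ is the unique solution of $\lambda+R_m(\lambda)=b$. The optimal size is as follows.*

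*(i) If $q\ge3$ or $n\le9$, there is a cutoff $b^*\in(q-1/q,\,2q)$ such that the optimal size is $n$ for $b<b^*$ and $q$ for $b>b^*$.*

*(ii) If $q=2$ and $n\ge10$, there are cutoffs $e-1<c_n<c_{n-1}<\dots<c_9<1.749$ such that the optimal size is $n$ for $b<c_n$, is $m$ for $c_{m+1}<b<c_m$ and $9\le m<n$, and is $2$ for $b>c_9$.*

*At a cutoff, the two adjacent sizes are optimal and no others are.*

Under unanimity ($q=n$), the egalitarian MWC offer is uniquely optimal, by Lemmas 1 and 2 below. Proposition 2 covers $q=1$.

The proof, in Appendix A, has three parts. First, optimal offers treat partners equally, so only their number and total spending matter. Second, smaller coalitions become relatively more attractive as $b$ rises. Third, for each intermediate size $m$, we find one value of $b$ at which both size $m+1$ and size $q$ do strictly better. Size $m+1$ then beats $m$ at all lower values, and size $q$ beats $m$ at all higher values. The third part is delicate. It uses analytic bounds together with finitely many evaluations of explicit expressions, which we tabulate.

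Within the range that AABP consider, their MWC conclusion reverses once three votes are needed.

**Corollary 1.** *Suppose the belief is independent and diffuse, $\bar\tau\ge1/2$, and $3\le q<n$. The unique optimal offer gives every responder the same share $x_1>0$, and*
$$\frac nq<\frac{1-d-nx_1}{x_1}<\frac nq\cdot\frac{q+1}{q-1}.$$

Under simple majority rule with $2q+1$ members, and with $\bar\tau\ge1/2$, the proposer therefore forms an MWC with three members and the grand coalition with seven or more. With five members both occur, and numerically $b^*\approx1.745$. In a large legislature her surplus is about twice each responder's share.

We can also locate the cutoff in large legislatures. Let $\Phi$ be the standard normal CDF.

**Corollary 2.** *Let $\sigma^2=q(n-q)/n$. As $\sigma\to\infty$,*
$$b^*=q+(\gamma+o(1))\,\sigma,\qquad \gamma\equiv\max_{y>0}\frac{y\,\Phi(-y)}{\Phi(y)}\approx0.227 .$$

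### 3.3 Correlated thresholds

For a single required vote, we use the pairwise version of AABP's restriction on correlation.

**Assumption 1.** *For all $i\ne j$ and $x>0$, $\Pr\{\tau_i\le x,\ \tau_j\le x\}>0$.*

**Proposition 2.** *Some offer is optimal for every diffuse belief if and only if $q=1$ or $b\ge2q$. More precisely:*

*(i) If $q=1$ or $b\ge2q$, egalitarian MWC offers are optimal for every diffuse belief. An offer is optimal if and only if $|x|=\min\{(1-d)/2,\ q\bar\tau\}$ and the number of acceptances is almost surely $0$ or $q$. Egalitarian MWC offers are the only optimal offers if $q=1$ and Assumption 1 holds, or if $b\ge2q$ and the belief has full support on $[0,\bar\tau]^n$.*

*(ii) If $q\ge2$ and $b<2q$, every offer satisfying*
$$|x|=\frac{1-d}{2},\qquad \max_i x_i\le\frac{1-d}{2q}$$
*is the unique optimal offer for some diffuse belief with a strictly positive density on $[0,\bar\tau]^n$.*

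The offers in part (ii) include every size from $q$ to $n$ and, when $n>q$, unequal shares. Hence neither equal treatment nor the choice between two sizes extends to all diffuse beliefs, even under Assumption 1.

### 3.4 Nearby beliefs

**Proposition 3.** *Suppose $G_\nu$ converges weakly to a diffuse belief $H$, and $d_\nu\to d$. If $\pi(x_\nu,G_\nu,d_\nu)-\sup_x\pi(x,G_\nu,d_\nu)\to0$, then every limit point of $(x_\nu)$ is optimal for $(H,d)$.*

The beliefs $G_\nu$ may be correlated and may have atoms. Combining Propositions 2(i) and 3 with $n=2$, $q=1$, and $\bar\tau\ge1/2$ recovers AABP's Proposition 1.

## 4. Conclusion

Under independent diffuse beliefs, a self-interested proposer pays her partners equally. Unless she needs exactly two of ten or more votes, she pays either a bare quota or everyone. Grand coalitions can thus arise from uncertainty alone, with no concern for fairness.

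With correlation, uniform marginals determine an optimal offer only in the cases of Proposition 2(i). We have not characterized optimal offers for a given correlated belief outside those cases. In particular, we leave open what exchangeability would imply.

## Appendix A: Proof of Proposition 1

Write $p=x/\bar\tau$, and let $S$ be the number of acceptances. Under a diffuse belief, $\pi=d+\bar\tau U(p)$, where
$$U(p)=(b-|p|)\Pr\{S\ge q\}.$$
In every problem solved below, $\max U>0$. Optimal offers therefore have $|p|<b$, so the budget constraint is slack. They also have $p\in[0,1]^n$, since any excess is wasted. Thus $p_i$ is the probability that $i$ accepts.

Throughout this appendix, thresholds are independent, $q\ge2$, and $k\equiv q-1$. We use the function
$$\psi(t)\equiv\frac1t+\frac{(1-t)\log(1-t)}{t^2}=\sum_{i\ge0}\frac{t^i}{(i+1)(i+2)}.$$

We first establish equal treatment.

**Lemma 1.** *An optimal $p$ has $|p|\le q$, and its positive coordinates are equal.*

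*Proof.* If $|p|\ge q$, then $b>q$ and $U(p)\le b-q$. Equality requires $|p|=q$ and certain passage, so $q$ coordinates equal one. As this offer is available, it remains to consider $|p|=\lambda<q$. Then $p$ maximizes the probability of passage among vectors in $[0,1]^n$ with sum $\lambda$.

Fix $i\ne l$, and let $S'$ count acceptances by the other responders. Holding $p_i+p_l$ fixed, the probability of passage is a constant plus $D_{il}\,p_ip_l$, where
$$D_{il}=\Pr\{S'=k-1\}-\Pr\{S'=k\}.$$
At a maximizer with $0<p_i<p_l$ we therefore have $D_{il}\le0$. If also $p_l<1$, then $D_{il}=0$.

*Step 1: No maximizer has a coordinate equal to one.* Otherwise, choose such a maximizer with the fewest coordinates in $(0,1)$. These coordinates share a common value $t$, since two unequal ones could be moved apart at no loss until one reaches $0$ or $1$. Say $m$ coordinates equal $t$ and $q-c$ equal one. Then $c\ge1$ because $\lambda<q$, and $m\ge c$ because passage is possible. For a pair with values $t$ and $1$, the condition $D_{il}\le0$ reads
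$$\Pr\{\mathrm{Bin}(m-1,t)=c-1\}\le\Pr\{\mathrm{Bin}(m-1,t)=c\}.$$
This is equivalent to $c\le mt$, which gives $\lambda\ge q$, a contradiction.

*Step 2: Positive coordinates are equal.* Suppose $0<p_1<p_2<1$, so that $D_{12}=0$. If there were no other partner, then $q=2$ and $D_{12}=1$. So we may assume $p_3\in(0,1)$.

All small transfers between responders 1 and 2 preserve optimality, and all but at most one leave $p_1\neq p_3$. Thus $D_{13}=0$ for infinitely many values of $p_2$. Let $a_l$ be the probability of $l$ acceptances outside $\{1,2,3\}$. Since
$$D_{13}=(1-p_2)(a_{k-1}-a_k)+p_2(a_{k-2}-a_{k-1}),$$
we get $a_{k-2}=a_{k-1}=a_k$. This common value is positive: there are at least $\max\{q,3\}$ partners and no coordinate equals one, so $a_{\max\{k-2,0\}}>0$. But Newton's inequalities, applied to the real-rooted polynomial $\sum_l a_lz^l$, then give $a_{k-1}^2>a_{k-2}a_k$. ∎

The proposer thus chooses $m\in\{q,\dots,n\}$ to maximize
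$$V_m(b)\equiv\max_{0\le\lambda\le q}(b-\lambda)F_m(\lambda).$$
With $j=m-q$, we have
$$f_m(\lambda)\equiv F_m'(\lambda)=\binom{m-1}{k}\Big(\frac\lambda m\Big)^k\Big(1-\frac\lambda m\Big)^j.$$
Integrating $f_m(\lambda-s)/f_m(\lambda)$ over $s\in[0,\lambda]$ gives
$$R_m(\lambda)=\int_0^\lambda\Big(1-\frac s\lambda\Big)^k\Big(1+\frac s{m-\lambda}\Big)^j ds=\frac\lambda q\sum_{i=0}^j\frac{j(j-1)\cdots(j-i+1)}{(q+1)\cdots(q+i)}\Big(\frac{\lambda}{m-\lambda}\Big)^i.\tag{1}$$

**Lemma 2.** *The maximizer $\lambda_m(b)$ in the definition of $V_m(b)$ is unique. It solves $\lambda+R_m(\lambda)=b$ if that equation has a root in $(0,q)$, and equals $q$ otherwise. In particular,*
$$V_q(b)=\begin{cases}\big(b/(q+1)\big)^{q+1}&\text{if }b\le q+1,\\ b-q&\text{if }b\ge q+1,\end{cases}$$
*and this value is attained by egalitarian MWC offers. For $m<m'$, the ratio $V_m/V_{m'}$ is nondecreasing in $b$. Its derivative is positive unless $\lambda_m(b)=\lambda_{m'}(b)=q$.*

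*Proof.* The derivative of the objective is $f_m(\lambda)\,(b-\lambda-R_m(\lambda))$. By (1), $R_m$ is strictly increasing in $\lambda$, and $R_q(\lambda)=\lambda/q$. This proves the claims about $\lambda_m$ and $V_q$.

For $\lambda\le q$ and $s>0$, the factor $(1+s/(j+q-\lambda))^j$ is strictly increasing in $j$. So $R_m(\lambda)$ is strictly increasing in $m$. Hence $\lambda_m>\lambda_{m'}$ unless both equal $q$. The envelope theorem gives $(\log V_m)'=1/(b-\lambda_m)$, and the last claims follow. ∎

Next we show that an extra partner helps even when expected support is somewhat above $k$. Let
$$\delta_m\equiv\frac{k}{3m+k+2}.$$
Note that $\delta_m<1/4$, and that $\delta_m$ decreases in $m$.

**Lemma 3.** *If $m\ge q$ and $0<\lambda\le k+\delta_m$, then $F_{m+1}(\lambda)>F_m(\lambda)$.*

*Proof.* Let $a=\lambda/(m+1)$. For $t\in[a,\lambda/m]$, let $m$ responders accept with probability $t$ and one more with probability $\lambda-mt$. The probability of passage is
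$$g(t)=\Pr\{\mathrm{Bin}(m,t)\ge q\}+(\lambda-mt)\binom mk t^k(1-t)^{m-k}.$$
We have $g(a)=F_{m+1}(\lambda)$ and $g(\lambda/m)=F_m(\lambda)$. Differentiating $g$ and integrating back,
$$F_{m+1}(\lambda)-F_m(\lambda)=(m+1)\binom mk\int_a^{\lambda/m}(k-mt)(t-a)\,t^{k-1}(1-t)^{m-q}\,dt .$$
This is positive if $\lambda\le k$. Suppose $\lambda>k$, so that $a<k/m<\lambda/m$.

Set $\alpha=(k-1)/m\in[0,1)$ and $w(t)=t^{k-1}(1-t)^{m-q}(t-a)^{-\alpha}$. Since $t-a\le a/m$, we have $(\log w)'\le(k-1)/a-\alpha m/a=0$. Because $w$ is nonincreasing and $k-mt$ changes sign at $k/m$, the integral is at least
$$w(k/m)\int_a^{\lambda/m}(k-mt)(t-a)^{1+\alpha}\,dt.$$
Under the weight $(t-a)^{1+\alpha}$, the mean of $mt$ is
$$ma+\frac{2+\alpha}{3+\alpha}\,a=\lambda\Big(1-\frac1{3m+k+2+\alpha}\Big)<\lambda\,\frac{3m+k+2}{3m+k+3}\le k.$$
The last integral is therefore positive. ∎

The following lemma is the central step.

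**Lemma 4.** *If $q\ge3$ and $m>q$, there is a $\lambda\in[k,k+\delta_m]$ such that*
$$V_q\big(\lambda+R_m(\lambda)\big)>R_m(\lambda)F_m(\lambda).\tag{2}$$

*Proof.* Abbreviate $R=R_m(\lambda)$, $F=F_m(\lambda)$, $f=f_m(\lambda)$, and $b=\lambda+R$. Let $r=m-k\ge2$.

*Step 1: $r=2$.* Here $m=q+1$ and $\delta_m=k/(4k+8)\ge1/8$. Take $\lambda=k+1/8=m-15/8$. Put $h=1/m\le1/4$ and $z=8/15-h$. By (1), $R=(\lambda/q)(1+z)$. Thus $b/m=(\lambda/q)(1+zh)$, which is below one because $\lambda+z<q$. Consequently,
$$V_q(b)=(\lambda/q)^m(1+zh)^m,\qquad RF=R^2f=\tfrac{15}8(\lambda/q)^m(1+z)^2(1-h)^{m-1}.$$
Taking logarithms,
$$\log\frac{V_q(b)}{RF}=\frac{\log(1+zh)}h-2\log(1+z)-\log\tfrac{15}8+1-h\psi(h).$$
We use three bounds:

- $h^{-1}\log(1+zh)\ge z-z^2h/2\ge z-0.0113$, since $z^2h\le\frac4{27}(8/15)^3$;
- $\log(1+z)\le\log1.3+(z-0.3)/1.3$, by concavity;
- $\psi(h)\le\psi(1/4)<0.55$.

The resulting lower bound is affine in $h$, with slope $2/1.3-1.55<0$. At $h=1/4$ it exceeds $0.006$. This proves (2).

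*Step 2: $r=3$ and $k\ge6$, or $r\ge4$ and $k\ge4$.* Take $\lambda=k+\delta_m$. Direct substitution gives
$$C(k,r)\equiv4f\Big(\frac k\lambda\Big)^k=4\phi(k,r)\Big(1-\frac{k}{r(4k+3r+2)}\Big)^{r-1},\qquad \phi(k,r)\equiv\binom{k+r}k\frac{k^kr^r}{(k+r)^{k+r}}.$$
The function $\phi$ is symmetric. It decreases in each argument, because
$$\frac{\phi(k+1,r)}{\phi(k,r)}=\frac{(1+1/k)^k}{(1+1/(k+r))^{k+r}}<1.$$
Hence $C$ decreases in $k$. Evaluation gives
$$C(6,3)<0.972,\quad C(4,4)<0.988,\quad C(4,5)<0.944,\quad C(4,6)<0.914,\quad 4\phi(4,7)<0.976.$$
So $C(k,r)<1$ in all cases of this step.

If $b\le q+1$, apply the AM–GM inequality to $k$ copies of $\lambda/k$ and two copies of $R/2$:
$$V_q(b)=\Big(\frac{\lambda+R}{k+2}\Big)^{k+2}\ge\Big(\frac\lambda k\Big)^k\frac{R^2}4>fR^2=RF.$$

If $b>q+1$, then $R>1+(q-\lambda)\ge2(q-\lambda)$, so $V_q(b)=R-(q-\lambda)>R/2$. Hamza (1995) shows that the mean and median of a binomial distribution differ by less than $\log2$. As $q-\lambda>3/4>\log 2$, it follows that $F\le1/2$. This gives (2).

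*Step 3: The remaining cases.* These are $q\in\{3,4\}$ with $m\ge q+2$, and $(q,m)\in\{(5,7),(6,8)\}$. Define $W(\rho)=V_q(\lambda+\rho)/\rho$. By the formula for $V_q$, the function $W$ is nondecreasing for $\rho\ge\lambda/q$.

In each row of Table 1, $\lambda\le k+\delta_m$ throughout the range of $m$. The entry $\rho\ge\lambda/q$ is a lower bound on $R_m(\lambda)$ at the smallest $m$, computed from (1). It is therefore a lower bound on the whole range. The last column bounds $F_m(\lambda)$ at the largest $m$, and hence on the whole range by Lemma 3. For the two unbounded ranges we use the Poisson limits $1-5e^{-2}$ and $1-13e^{-3}$.

*Table 1. Bounds for the remaining cases*

| $q$ | $m$ | $\lambda$ | $\rho$ | $W(\rho)>$ | $F_m(\lambda)<$ |
|---|---|---|---|---|---|
| 3 | 5 | 2.1 | 0.990 | 0.3597 | 0.3526 |
| 3 | 6–9 | 2.05 | 1.009 | 0.3389 | 0.3373 |
| 3 | $\ge10$ | 2 | 1.066 | 0.3238 | 0.3234 |
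| 4 | 6–7 | 3.1 | 1.165 | 0.3876 | 0.3767 |
| 4 | $\ge8$ | 3 | 1.237 | 0.3532 | 0.3528 |
| 5 | 7 | 4.1 | 1.284 | 0.4065 | 0.3893 |
| 6 | 8 | 5.1 | 1.370 | 0.4206 | 0.3984 |

In every row, $W(R)\ge W(\rho)>F$, which is (2). ∎

Two further lemmas handle $q=2$.

**Lemma 5.** *If $q=2$ and $b=1.749$, then $V_3<V_4<\dots<V_9<V_2$.*

*Proof.* Since $R_m$ is increasing, $\log F_m$ is concave and lies below its tangent at any trial value $\lambda$. With $R=R_m(\lambda)$, $F=F_m(\lambda)$, and $\epsilon=(b-\lambda-R)/R$, this gives
$$(b-\lambda)F=RF(1+\epsilon)\le V_m(b)\le RF\,e^{\epsilon}.$$
For $t=\lambda/m$, the relevant expressions are
$$F_m(\lambda)=1-(1-t)^{m-1}\big(1+(m-1)t\big),\qquad f_m(\lambda)=(m-1)t(1-t)^{m-2}.\tag{3}$$
Each trial value in Table 2 has $|b-\lambda-R|<2\times10^{-4}$, $R>0.65$, and $RF<0.2$. The two bounds thus differ by less than $10^{-8}$, and each entry is within $10^{-7}$ of $V_m(b)$.

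*Table 2. Values at $b=1.749$ when $q=2$*

| $m$ | $t$ | $(b-\lambda)F$ |
|---|---|---|
| 3 | 0.3653 | 0.1977835 |
| 4 | 0.26775 | 0.1979751 |
| 5 | 0.2116 | 0.1980643 |
| 6 | 0.175 | 0.1981033 |
| 7 | 0.1492 | 0.1981197 |
| 8 | 0.13005 | 0.1981254 |
| 9 | 0.11526 | 0.1981259 |

Finally, $V_2(b)=b^3/27>0.198155$. ∎

**Lemma 6.** *Let $q=2$. For every integer $m\ge9$, there is a $B(m)\in(e-1,\,1.748)$ such that $V_m>V_{m'}$ at $b=B(m)$ for all integers $m'\ge2$ other than $m$. Moreover, $V_2>V_{m'}$ at $b=1.749$ for all $m'\ge3$.*

*Proof.* Use (3) to define $F_m$ for real $m\ge9$. The integral in (1) remains valid. For $b\le2$, the maximizer $\lambda_m(b)$ is therefore the unique root of $\lambda+R_m(\lambda)=b$.

*Step 1: The sign of $\partial V_m/\partial m$.* Hold $\lambda$ fixed and write $m=\lambda/t$. Then
$$\frac{\partial}{\partial t}\log(1-F_m(\lambda))=\frac\lambda{1-t}\Big[\frac1{1+\lambda-t}-\psi(t)\Big].$$
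Define $y(t)=1/\psi(t)-1$, which falls from $1$ to $0$ on $[0,1]$. The display shows that $\partial F_m/\partial m$ has the sign of $y(t)-(m-1)t$.

Let $t_m$ be the root of this expression. It decreases strictly to zero as $m$ grows. Set $B(m)=mt_m+R_m(mt_m)$. By the envelope theorem, $\partial V_m(b)/\partial m$ has the sign of $B(m)-b$.

*Step 2: Bounds at $m=9$.* At $t=0.11521$, the first four terms of the series for $\psi$ give $(1+8t)\psi(t)>1$. So $t_9<0.11521$. At $\lambda=9(0.11521)=1.03689$, formula (3) gives $R_9(\lambda)<0.711105$ and $F_9(\lambda)>0.278223$. Hence
$$B(9)<1.748,\qquad V_9(1.748)>0.19784>V_2(1.748).\tag{4}$$

*Step 3: $B$ is strictly decreasing.* Let $\ell(t)=-t^{-1}\log(1-t)$ and $E(t)=\int_0^{\ell}e^{ys}\,ds$. Substituting $(m-1)t=y$ into (3) gives $B(m)=\beta(t_m)$, where
$$\beta(t)=y+2t-1+(1-t)E,\qquad\beta(0)=e-1.$$
Since $(1-t)\ell'=\psi$,
$$\beta'=y'+2-E+(1-t)\,y'\int_0^\ell se^{ys}\,ds+\psi\, e^{y\ell}.$$

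We bound these terms for $0<t\le0.116$. The series for $\psi$ gives $2\psi\ge1+t/3+t^2/6$ and $\psi'\le1/(6(1-t))$. Therefore
$$0<-y'=\frac{\psi'}{\psi^2}\le\frac{2}{3(1-t)(1+t/3)^2}<0.7,\qquad 0.918<y\le1-\frac{2t}3.$$
Also $1\le\ell\le(1-t)^{-1/2}$. Together these imply $0.918<y\ell\le1$. It follows that
$$E\le(e-1)\ell<1.83,\qquad(1-t)\int_0^\ell se^{ys}\,ds\le(1-t)\ell^2\le1,\qquad\psi\, e^{y\ell}>1.25.$$
Thus $\beta'>-0.7+2-1.83-0.7+1.25>0$. So $B$ decreases strictly to $e-1$ on $[9,\infty)$.

*Step 4: Comparing sizes.* At $b=B(m)$, Steps 1 and 3 show that $m$ uniquely maximizes $V_{m'}(b)$ over $m'\ge9$. Since $b<1.748$, Lemma 2 and (4) give $V_9>V_2$. Lemmas 2 and 5 give $V_9>V_8>\dots>V_3$. This proves the first claim.

At $b=1.749>B(9)$, the value $V_{m'}$ decreases in $m'\ge9$. Lemma 5 then gives the second claim. ∎

We can now complete the proof of Proposition 1. Lemmas 1 and 2 give the stated shares. An optimal offer of size $m>q$ cannot have $\lambda=q$, since size $q$ would then pass surely at the same cost.

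*Part (i).* Let $q<m<n$. We claim that at some $b_m$,
$$V_m(b_m)<\min\{V_q(b_m),\,V_{m+1}(b_m)\}.$$
If $q\ge3$, take $\lambda$ from Lemma 4 and set $b_m=\lambda+R_m(\lambda)$. Then $V_m(b_m)=R_m(\lambda)F_m(\lambda)$. This is less than $V_q(b_m)$ by (2), and less than $V_{m+1}(b_m)$ by Lemma 3. If $q=2$ and $m\le8$, take $b_m=1.749$ and use Lemma 5. By Lemma 2, size $m+1$ beats size $m$ for all $b\le b_m$, and size $q$ beats it for all $b\ge b_m$. So size $m$ is never optimal.

It remains to compare sizes $q$ and $n$. At $b=q-1/q$ we have $\lambda_q=k$, and repeated use of Lemma 3 gives $V_n>V_q$. At $b=2q$, Markov's inequality, which is strict here, gives $V_n<(2q-\lambda_n)\lambda_n/q\le q=V_q$. If $\lambda_q=\lambda_n=q$, then $V_q/V_n=1/F_n(q)>1$. By Lemma 2, the ratio therefore has a positive derivative wherever it equals one. It crosses one exactly once, at some $b^*\in(q-1/q,2q)$.

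*Part (ii).* Sizes $3,\dots,8$ are never optimal, by the argument just given. By Lemmas 2 and 6, size $2$ is uniquely optimal for $b\ge1.749$. For $b\le 2$, all ratios $V_m/V_{m'}$ with $m<m'$ are strictly increasing. Thus every size optimal at a higher $b$ is at most every size optimal at a lower $b$. By Lemma 6, each size $9,\dots,n$ is uniquely optimal somewhere in $(e-1,1.748)$. Continuity of the $V_m$ now gives consecutive nondegenerate intervals for the sizes $n,n-1,\dots,9,2$, which meet only at their endpoints. ∎

## Appendix B: Proofs of the Corollaries

*Proof of Corollary 1.* We have $b\le2<q-1/q$, so the optimal size is $n$. With $\lambda=\lambda_n(b)$, the ratio in question is $nR_n(\lambda)/\lambda$. This is $n/q$ times the sum in (1), which exceeds one. Since $(n-q)\lambda/(n-\lambda)\le\lambda<2$, the sum is less than $\sum_{i\ge0}(2/(q+1))^i=(q+1)/(q-1)$. ∎

*Proof of Corollary 2.* Let
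$$M=\max_{0\le\lambda\le q}\frac{(q-\lambda)F_n(\lambda)}{1-F_n(\lambda)}.$$
Rearranging shows that $V_n(q+M)=M$. If $M\ge1$, then also $V_q(q+M)=M$, so $b^*=q+M$. It suffices to show that $M/\sigma\to\gamma$.

Write $\lambda=q-y\sigma$. The variance $v$ of $\mathrm{Bin}(n,\lambda/n)$ satisfies $|v-\sigma^2|\le y\sigma$. By the Berry–Esseen theorem, $F_n(\lambda)\to\Phi(-y)$ uniformly for bounded $y$. Cantelli's inequality controls large $y$:
$$\frac{yF_n(\lambda)}{1-F_n(\lambda)}\le\frac{v}{y\sigma^2}\le\frac1y+\frac1\sigma.$$
Hence $M/\sigma\to\gamma$. ∎

## Appendix C: Proofs of Propositions 2 and 3

*Proof of Proposition 2.* Under any diffuse belief, $\mathbb E S=|p|$. For $|p|\le b$, Markov's inequality gives
$$U(p)\le(b-|p|)\min\{|p|/q,\,1\}.\tag{5}$$
The right side is uniquely maximized at $|p|=\min\{b/2,q\}$. At that total, equality holds if and only if $S\in\{0,q\}$ almost surely.

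*Part (i).* If $q=1$ or $b\ge2q$, egalitarian MWC offers attain the maximum of (5). This proves the characterization. If $q=1$ and Assumption 1 holds, an offer with two partners has $\Pr\{S\ge2\}>0$ and is not optimal. If $b\ge2q$, an optimal offer has $|p|=q$ and passes surely. Under full support, this requires $q$ coordinates equal to one.

*Part (ii).* Let $p$ correspond to the given offer. Then $\lambda\equiv|p|=b/2<q$ and $p_i\le\lambda/q<1$.

*Step 1: Constructing a belief.* The vector $qp/\lambda$ lies in $[0,1]^n$ and sums to $q$. It is therefore a convex combination of indicator vectors of $q$-element sets. With probability $\lambda/q$, draw a set $A$ according to this combination, and otherwise let $A=\emptyset$. Then $\Pr\{i\in A\}=p_i$.

Given $A$, draw the variables $\tau_i/\bar\tau$ independently, uniformly on $[0,p_i]$ for $i\in A$ and on $(p_i,1]$ for $i\notin A$. The resulting belief $H_0$ is diffuse and has a density. Write $U_0$ for its payoff function. At $p$, the set of acceptors is $A$, so $p$ attains the maximum of (5).

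*Step 2: Uniqueness.* Any other maximizer $p'$ also has $|p'|=\lambda$ and $S\in\{0,q\}$ almost surely. Hence $p'_l\le\Pr\{S=q\}=\lambda/q<1$ for all $l$, and $p_i'>p_i$ for some $i$. Conditional on $A=\emptyset$, responder $i$ is the sole acceptor of $p'$ with positive probability. This contradicts $S\in\{0,q\}$, because $q\ge2$.

*Step 3: A positive density.* For $p'$ near $p$, let $u=\sum_i(p_i'-p_i)^+$ and $v=\sum_i(p_i-p_i')^+$. By conditional independence, two or more votes differ between $p$ and $p'$ with probability $O((u+v)^2)$. A single switch to acceptance never changes the outcome, since $q\ge2$. A single switch to rejection always defeats the proposal. Thus
$$U_0(p')=(\lambda-u+v)\Big(\frac\lambda q-v\Big)+O\big((u+v)^2\big)=U_0(p)-\frac\lambda q\,u-\lambda\Big(1-\frac1q\Big)v+O\big((u+v)^2\big).$$
Together with Step 2, continuity, and compactness, this gives a $c>0$ such that
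$$U_0(p')\le U_0(p)-c\|p'-p\|_1\quad\text{for all }p'\in[0,1]^n.$$
The payoff function under the independent diffuse belief is Lipschitz. Mixing $H_0$ with a sufficiently small weight on that belief therefore leaves $p$ uniquely optimal. The mixture is diffuse and has a strictly positive density.

Finally, suppose $q\ge2$ and $b<2q$. If $n>q$, part (ii) applies to more than one offer. If $n=q$, it applies to $p_i=b/(2q)$, whereas the optimum under independence has $p_i=\min\{b/(q+1),1\}$. In either case, no offer is optimal for all diffuse beliefs. ∎

*Proof of Proposition 3.* We use Pólya's argument for uniform convergence of distribution functions. For each $x$, the boundary of the passage event lies in $\bigcup_i\{\tau_i=x_i\}$, which has $H$-probability zero. So $\Lambda(x,G_\nu)\to\Lambda(x,H)$ by the Portmanteau Theorem.

Each $\Lambda(\cdot,G_\nu)$ is nondecreasing, and $|\Lambda(x,H)-\Lambda(x',H)|\le\|x-x'\|_1/\bar\tau$. Bracketing $x$ between neighboring points of a fine finite grid shows that the convergence is uniform on $[0,1]^n$. Hence $\pi(\cdot,G_\nu,d_\nu)$ converges uniformly to the continuous function $\pi(\cdot,H,d)$ on the compact set of offers. Every limit point of $(x_\nu)$ therefore maximizes $\pi(\cdot,H,d)$. ∎
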